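\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath, amsthm, amsfonts, amssymb}
\usepackage[bookmarks=false]{hyperref}

\newtheorem{letterthm}{Theorem}
\renewcommand{\theletterthm}{\Alph{letterthm}}
\newtheorem{lettercor}[letterthm]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{df}[thm]{Definition}
\newtheorem*{claim}{Claim}

\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\Mat}{\mathbf{M}}
\newcommand{\rL}{\mathord{\text{\rm L}}}
\newcommand{\rE}{\mathord{\text{\rm E}}}
\newcommand{\rd}{\,{\rm d}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ovt}{\mathbin{\overline{\otimes}}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
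\newcommand{\cD}{\mathcal D}

\begin{document}

\title[A criterion for $R$-ergodicity and applications]{A criterion for $R$-ergodicity \\ of inclusions of factors and applications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An inclusion of factors $N \subset M$ is $R$-ergodic in the sense of Popa if $N$ contains a hyperfinite ${\rm II_1}$ factor with trivial relative commutant in $M$. We characterize this property by an averaging condition on normal functionals, for factors of arbitrary type and without any conditional expectation. Together with the corresponding criterion for AFD-ergodicity, this answers a question of Marrakchi for these two properties. We then show that for a lattice $\Gamma$ in a noncompact simple Lie group $G$ with trivial center, the boundary inclusion $\rL(\Gamma) \subset \rL^\infty(G/P) \rtimes \Gamma$ is $R$-ergodic if and only if $G$ has real rank at least two. Finally, we obtain an irreducible inclusion of AFD factors of type ${\rm III}$ that is not $R$-ergodic.
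\end{abstract}

\maketitle

\section{Introduction and statement of the main results}

Popa proved in \cite{Po81} that if $N \subset M$ is an irreducible inclusion of ${\rm II_1}$ factors with separable predual, then $N$ contains a copy of the hyperfinite ${\rm II_1}$ factor $R$ that is still irreducible in $M$. One can then average over the finite dimensional subalgebras of $R$, which is the basis of many vanishing cohomology results. When there is no normal conditional expectation from $M$ onto $N$, the theorem may fail, as Ge--Popa showed using free entropy \cite{GP98}. This led Popa \cite{Po21} to compare several forms of irreducibility. An inclusion of factors $N \subset M$ is
\begin{itemize}
\item {\em ergodic} if $N' \cap M = \C 1$;
\item {\em MV-ergodic} if for every $x \in M$, the $\sigma$-weakly closed convex hull of $\{uxu^* : u \in \mathcal U(N)\}$ contains a scalar;
\item {\em AFD-ergodic} if $Q' \cap M = \C 1$ for some approximately finite dimensional (AFD) subfactor $Q \subset N$;
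\item {\em $R$-ergodic} if $Q$ can moreover be chosen isomorphic to $R$.
\end{itemize}
Each property implies the previous one. For inclusions with expectation, the first three are equivalent by work of Marrakchi \cite{Ma19}, \cite[Theorem B]{Ma26}. In general, ergodicity does not imply MV-ergodicity, and MV-ergodicity does not imply $R$-ergodicity \cite[Theorem 1.1]{Po21}. In the introduction of \cite{Ma26}, Marrakchi states as an open question the characterization of the inclusions that are $R$-ergodic, AFD-ergodic or MASA-ergodic (the last term means that $N$ contains a maximal abelian subalgebra of $M$).

We answer this question for $R$-ergodicity and for AFD-ergodicity. We do not characterize MASA-ergodicity. Call {\em row of length $n$} in $N$ a tuple $a = (a_1, \dots, a_n)$ of elements of $N$ with $\sum_k a_k a_k^* = 1$. A row defines two unital completely positive maps
$$\Phi_a : M \to M : x \mapsto \sum_{k=1}^n a_k x a_k^* \quad \text{and} \quad \Psi_a : \Mat_n \to N : E_{kl} \mapsto a_k a_l^*,$$
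where $(E_{kl})$ are the matrix units of $\Mat_n = \Mat_n(\C)$. Denote by $\tr$ the normalized trace on a matrix algebra. We say that a sequence of rows $(a^j)_j$, of arbitrary lengths, is
\begin{itemize}
\item {\em averaging} if $\lim_j \|\psi \circ \Phi_{a^j}\| = 0$ for every $\psi \in M_\ast$ with $\psi(1) = 0$;
\item {\em balanced} if $\lim_j \|\psi \circ \Psi_{a^j} - \psi(1) \tr\| = 0$ for every $\psi \in N_\ast$.
\end{itemize}
The second condition says that the entries of the row are asymptotically orthogonal and of equal weight, with respect to every normal state. They are not required to satisfy any multiplicative relation.

\begin{letterthm}\label{thmA}
Let $N \subset M$ be any inclusion of infinite dimensional factors with separable predual.
\begin{enumerate}
\item The inclusion is $R$-ergodic if and only if there is a sequence of rows in $N$ that is both averaging and balanced.
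\item If $N$ is an infinite factor, the inclusion is AFD-ergodic if and only if there is an averaging sequence of rows in $N$, if and only if it is MV-ergodic.
\end{enumerate}
\end{letterthm}

When $N$ is of type ${\rm II_1}$, AFD-ergodicity and $R$-ergodicity are the same property, so Theorem \ref{thmA} covers all cases. In that case the proof has two steps, which follow the pattern of Popa's incremental patching method \cite{Po95}.

The {\bf first step} (Lemma \ref{local}) is local. We cut a balanced row by a small projection that is almost free from it, and we correct the result into a system of matrix units. The error made in the predual of $M$ is small compared with the trace of the support of this system.

The {\bf second step} (Lemma \ref{patching}) patches such systems together by a maximality argument.

When $N$ is infinite, patching is replaced by the approximation of an isometry by unitaries. This device was used by Zhou \cite{Zh26} to construct AFD subalgebras with prescribed relative commutant in inclusions that map normally into a Poisson boundary. Item (2) of Theorem \ref{thmA} is a simple variation on his argument.

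We next consider the inclusions arising from Furstenberg boundaries. These are noncommutative Poisson boundaries in the sense of Das--Peterson \cite{DP22}, and they are MV-ergodic. We show that their $R$-ergodicity is decided by the rank.

\begin{letterthm}\label{thmB}
Let $G$ be any connected noncompact simple real Lie group with trivial center, $P < G$ a minimal parabolic subgroup and $\Gamma < G$ any lattice. Put $N = \rL(\Gamma)$ and $M = \rL^\infty(G/P) \rtimes \Gamma$.
\begin{enumerate}
\item If $G$ has real rank at least two, then $N \subset M$ is $R$-ergodic.
\item If $G$ has real rank one, then neither $N \subset M$ nor $\B(\ell^2) \ovt N \subset \B(\ell^2) \ovt M$ is $R$-ergodic.
\end{enumerate}
\end{letterthm}

The closest earlier result is \cite[Theorem 3.4]{Po21}. It shows that for a free group factor, either a given Poisson boundary or an auxiliary basic construction is MV-ergodic without being $R$-ergodic. It does not decide between the two, and it rests on the free entropy theorem of \cite{GP98}. Our obstruction (Theorem \ref{obstruction}) is geometric: it combines Sullivan's shadows \cite{Su79} with Bessel's inequality. In particular, it applies to the lattices of ${\rm PSp}(n, 1)$, $n \geq 2$, which have property (T).

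Combining Theorems \ref{thmA} and \ref{thmB}, we separate the last two notions in the list above.

\begin{lettercor}\label{corC}
There is an ergodic inclusion $Q \subset \cM$ of AFD factors of type ${\rm III}$ with separable predual such that no hyperfinite ${\rm II_1}$ subfactor of $Q$ is ergodic in $\cM$. Thus AFD-ergodicity does not imply $R$-ergodicity.
\end{lettercor}

We point out that Corollary \ref{corC} contradicts Theorem A(1) of the preprint \cite{Ma26}, from which the equivalence of AFD-, MASA- and $R$-ergodicity is deduced there. In Remark \ref{conflict}, we give a counterexample in $\Mat_2 \otimes \Mat_2$ to the lemma on which that statement rests. No result of \cite{Ma26} is used in our proofs.

\section{Preliminaries}\label{preliminaries}

\subsection*{Relative commutants and normal functionals}

All von Neumann algebras have separable predual, and inner products are linear in the first variable. Put $M_\ast^0 = \{\psi \in M_\ast : \psi(1) = 0\}$. For $\psi \in M_\ast$ and $a, b \in M$, put $(a \psi b)(x) = \psi(bxa)$. For a unital subalgebra $B \subset M$, write $B^c = B' \cap M$.

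\begin{lem}\label{martingale}
Let $(B_j)_j$ be an increasing sequence of unital von Neumann subalgebras of $M$ generating $Q$. Then $\lim_j \|\psi|_{B_j^c}\| = \|\psi|_{Q^c}\|$ for every $\psi \in M_\ast$.
\end{lem}

\begin{proof}
The sequence decreases and is bounded below by $\|\psi|_{Q^c}\|$. Choose contractions $x_j \in B_j^c$ with $\psi(x_j) = \|\psi|_{B_j^c}\|$. Any $\sigma$-weak cluster point of $(x_j)_j$ is a contraction in $Q^c$.
\end{proof}

If the $B_j$ are finite dimensional, averaging over their unitary groups shows in the same way that the $\sigma$-weakly closed convex hull of $\{uxu^* : u \in \mathcal U(Q)\}$ meets $Q^c$, for every $x \in M$. In particular, AFD-ergodicity implies MV-ergodicity.

The maps $\psi \mapsto \psi \circ \Phi_a$ and $\psi \mapsto \psi \circ \Psi_a$ are contractive. Hence, to produce an averaging and/or balanced sequence, it suffices to find rows satisfying the corresponding estimates up to any $\varepsilon > 0$, on any finite subset of a dense set of functionals.

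By \cite[Corollary 2.6]{Po21}, $N \subset M$ is MV-ergodic if and only if for every finite set $\mathcal F \subset M_\ast^0$ and $\varepsilon > 0$, there are $u_1, \dots, u_n \in \mathcal U(N)$ with $\|\frac1n \sum_k u_k \psi u_k^*\| \leq \varepsilon$ for all $\psi \in \mathcal F$. So an MV-ergodic inclusion has an averaging sequence of rows.

\subsection*{Popa's free independence theorem}

\begin{thm}[\cite{Po95}]\label{free}
Let $N$ be a ${\rm II_1}$ factor, $\omega$ a non-principal ultrafilter on the integers and $P_1, P_2 \subset N^\omega$ von Neumann subalgebras with separable predual. Then $P_1$ and $vP_2v^*$ are free for some unitary $v \in N^\omega$.
\end{thm}

We use it through the following form of Popa's local quantization principle.

\begin{prop}\label{quantization}
Let $(N, \tau)$ be a ${\rm II_1}$ factor, $\mathcal Y \subset N$ a finite set and $\delta > 0$. For every large enough $r$, there is a partition of unity $(q_i)_i$ in $N$ by projections of trace $2^{-r}$ such that
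$$\sum_i \|q_i y q_i - \tau(y) q_i\|_1 < \delta, \quad \forall y \in \mathcal Y.$$
\end{prop}

\begin{proof}
We may assume that $\tau(y) = 0$ for all $y \in \mathcal Y$. By Theorem \ref{free}, there is a partition of unity $(q_i)_i$ in $N^\omega$ by projections of trace $2^{-r}$ that is free from $N$ and unitarily conjugate to a partition in $N$. Freeness gives $\|q_i y q_i\|_2^2 = \tau(q_i)^2 \|y\|_2^2$, hence
$$\sum_i \|q_i y q_i\|_1 = \Big\|\sum_i q_i y q_i\Big\|_1 \leq \Big\|\sum_i q_i y q_i\Big\|_2 = 2^{-r/2} \|y\|_2.$$
Represent the conjugating unitary by a sequence of unitaries of $N$ and take a suitable term of this sequence.
\end{proof}

\subsection*{Crossed products}

Let $\Gamma \curvearrowright (X, \nu)$ be a nonsingular action of a countable group on a standard probability space, and put $g\nu(Y) = \nu(g^{-1}Y)$. The crossed product $M = \rL^\infty(X) \rtimes \Gamma$ is generated by $\rL^\infty(X)$ and unitaries $u_g$ with $u_g f u_g^* = f(g^{-1} \cdot)$. The $u_g$ generate $\rL(\Gamma)$. Let $\varphi$ be the faithful normal state $\sum_g f_g u_g \mapsto \int f_e \rd\nu$, and let $\Omega \in \rL^2(M, \varphi)$ be its cyclic vector. For $x = \sum_g f_g u_g \in M$, the function $\sum_g |f_g|^2$ is bounded by $\|x\|^2$ and
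\begin{equation}\label{parseval}
\|x^* \Omega\|^2 = \sum_{g \in \Gamma} \int_X |f_g|^2 \rd\nu.
\end{equation}

The next lemma is known (see \cite{DP22}). We include the short proof.

\begin{lem}\label{stationary}
Assume that $\Gamma$ is icc, that the action is ergodic and that $\sum_g \mu(g) \, g\nu = \nu$ for some fully supported probability measure $\mu$ on $\Gamma$. Then $\rL(\Gamma) \subset M$ is MV-ergodic.
\end{lem}

\begin{proof}
Put $T(x) = \sum_g \mu(g) u_g^* x u_g$, so that $\varphi \circ T = \varphi$. Cluster points of the Ces\`aro averages of $(T^k(x))_k$ are fixed by $T$. It therefore suffices to show that every fixed point $x = \sum_s f_s u_s$ is scalar. We have
$$\sum_g \mu(g) \|(u_g^* x u_g - x)\Omega\|^2 = \varphi(T(x^*x)) - \varphi(x^*x) = 0,$$
so $x$ commutes with every $u_g$. Thus $f_{g^{-1}sg} = f_s(g \, \cdot)$, and $f_e$ is constant. The summable function $\theta(s) = \int |f_s|^2 \rd\nu$ satisfies $\theta(s) = \sum_g \mu(g) \theta(g^{-1}sg)$. If it did not vanish on $\Gamma \setminus \{e\}$, its maximum there would be attained on a nonempty finite set invariant under conjugation. This is impossible since $\Gamma$ is icc.
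\end{proof}

\subsection*{Lattices in simple Lie groups}

Let $G$, $P$, $\Gamma$ be as in Theorem \ref{thmB}. Fix an Iwasawa decomposition $G = KAU$ with $AU < P$. The real rank of $G$ is $\dim A$. Let $\nu$ be the $K$-invariant probability measure on $G/P$, and let $H < P$ be the kernel of the modular function of $P$. The group $H$ is amenable and unimodular, it contains $U$, and $\dim(H \cap A) = \dim A - 1$. We need the following classical facts, for which \cite{Zi84} is a general reference.

\begin{itemize}
\item[(F1)] The group $\Gamma$ is icc and nonamenable.
\item[(F2)] In a unitary representation of $G$, a vector fixed by a closed noncompact subgroup is fixed by $G$ \cite{HM79}. In particular, $\Gamma$ acts ergodically on $G/P$ and on $G/H$.
\item[(F3)] The actions of $\Gamma$ on $G/P$ and $G/H$ are amenable. They are essentially free, because the fixed set of any $g \neq e$ is a proper analytic subset. The space $G/H$ has a $G$-invariant Radon measure and is the Maharam extension of $G/P$. Hence $\rL^\infty(G/P) \rtimes \Gamma$ is an AFD factor of type ${\rm III_1}$.
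\item[(F4)] There is a fully supported probability measure $\mu$ on $\Gamma$ with $\sum_g \mu(g) \, g\nu = \nu$ \cite{Fu67}.
\item[(F5)] If $G$ has real rank one, then $G/K$ is a proper ${\rm CAT}(-1)$ space after rescaling, with boundary $G/P$. The measure $\nu$ is nonatomic, and there is $D > 0$ such that
\begin{equation}\label{conformal}
\frac{{\rm d} g\nu}{{\rm d}\nu}(x) = \exp\Big(D \lim_{t \to \infty} \big(t - d(go, x_t)\big)\Big),
\end{equation}
where $o = eK$ and $(x_t)_{t \geq 0}$ is the geodesic ray from $o$ to $x$.
\end{itemize}

\section{From rows to hyperfinite subfactors}\label{construction}

In this section, $N \subset M$ is an inclusion of infinite dimensional factors.

Assume first that $N$ is of type ${\rm II_1}$, with trace $\tau$. We say that $\psi \in M_\ast$ is {\em $\kappa$-bounded} if
$$\|a \psi b\| \leq \kappa \|a\|_2 \|b\|_2, \quad \forall a, b \in N.$$
This condition is our substitute for a conditional expectation onto $N$. Put $N^\perp = \{\psi \in M_\ast : \psi|_N = 0\}$, and let $\cD$ be the set of $\psi \in N^\perp$ that are $\kappa$-bounded for some $\kappa$. It is an $N$-subbimodule of $N^\perp$.

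\begin{lem}\label{dense}
The space $\cD$ is norm dense in $N^\perp$.
\end{lem}

\begin{proof}
Write $\psi \in N^\perp$ as $\langle \, \cdot \, \xi, \eta\rangle$ in the standard representation of $M$. Let $h, k \in \rL^1(N)$ be the densities of the restrictions to $N$ of the vector functionals of $\xi$ and $\eta$. Put $e_m = 1_{[0,m]}(h)$ and $f_m = 1_{[0,m]}(k)$. For $a, b \in N$, we have $\|a e_m \xi\|^2 \leq m \|a\|_2^2$ and $\|b^* f_m \eta\|^2 \leq m \|b\|_2^2$. So $e_m \psi f_m \in N^\perp$ is $m$-bounded, and it converges to $\psi$ in norm.
\end{proof}

The next lemma is the first step described in the introduction.

\begin{lem}\label{local}
Assume that $N$ is of type ${\rm II_1}$ and has an averaging and balanced sequence of rows. Let $\psi \in \cD$, $\varepsilon > 0$ and let $p \in N$ be a nonzero projection. Then there are nonzero matrix units $(e_{kl})_{1 \leq k, l \leq n}$ in $pNp$ such that $\tau(e_{11})$ is a power of $1/2$ and, with $e = \sum_k e_{kk}$,
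$$|\psi(xe)| \leq \varepsilon \, \tau(e) \|x\| \quad \text{for all } x \in M \text{ commuting with every } e_{kl}.$$
\end{lem}

\begin{proof}
We may replace $\psi$ by $p \psi p$. Let $\psi$ be $\kappa$-bounded, put $t = \tau(p)$ and fix $0 < \delta < 1/3$. Choose a row $a$, of length $n$, such that
$$\|\psi \circ \Phi_a\| \leq \delta \quad \text{and} \quad \|t^{-1}\tau(p \, \cdot) \circ \Psi_a - \tr\| \leq \delta.$$
Put $b_k = (n/t)^{1/2} a_k^* p$, $\chi = \sum_k b_k \psi b_k^*$ and $T = [\tau(b_k b_l^*)]_{k,l} \in \Mat_n$. The two inequalities become
$$t \|\chi\| \leq \delta n \quad \text{and} \quad \Tr|T - 1| \leq \delta n.$$
By Proposition \ref{quantization}, there is a partition of unity $(q_i)_i$ in $N$ by projections of trace $2^{-r} \leq t/n$ with $\sum_{i,k,l} \|q_i b_k b_l^* q_i - T_{kl} q_i\|_1 \leq \delta n$. We also have $\sum_i \|q_i \chi q_i\| \leq \|\chi\|$. Therefore one of the projections $q = q_i$ satisfies
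\begin{equation}\label{choice-q}
t\|q \chi q\| + \sum_{k,l} \|q b_k b_l^* q - T_{kl} q\|_1 \leq 2 \delta n \tau(q).
\end{equation}

Let $V \in \Mat_{n,1}(N)$ be the column with entries $v_k = q b_k$. Norms of matrices over $N$ are taken with respect to $\Tr \otimes \tau$. By \eqref{choice-q}, we have $\|VV^* - 1 \otimes q\|_1 \leq 3 \delta n \tau(q)$. Since $V = (1 \otimes q) V p$ and $n \tau(q) \leq \tau(p)$, the partial isometry in the polar decomposition of $V$ extends to $W \in \Mat_{n,1}(N)$ with
$$V = |V^*| W, \qquad WW^* = 1 \otimes q, \qquad W^*W \leq p.$$
Put $\eta = (3\delta)^{1/2} < 1$. The Powers--St\o rmer inequality gives
$$\|V - W\|_2 = \big\| \, |V^*| - 1 \otimes q \, \big\|_2 \leq \eta \, (n\tau(q))^{1/2}.$$
Let $w_k$ be the entries of $W$. Since $q \chi q = \sum_k v_k \psi v_k^*$, we obtain from $\kappa$-boundedness and the Cauchy--Schwarz inequality that
$$\Big\|\sum_k w_k \psi w_k^* - q \chi q\Big\| \leq \kappa \|V - W\|_2 (\|V\|_2 + \|W\|_2) \leq 3 \kappa \eta \, n \tau(q).$$
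Together with \eqref{choice-q}, this yields
$$\Big\|\sum_k w_k \psi w_k^*\Big\| \leq (2\delta/t + 3\kappa\eta) \, n \tau(q).$$

As $w_k w_l^* = \delta_{kl} q$, the elements $e_{kl} = w_k^* w_l$ are matrix units in $pNp$, with $\tau(e_{11}) = 2^{-r}$ and $\tau(e) = n\tau(q)$. If $x$ commutes with them, then $x e_{kk} = w_k^* (w_1 x w_1^*) w_k$. Thus $\psi(xe) = (\sum_k w_k \psi w_k^*)(w_1 x w_1^*)$. It remains to take $\delta$ so small that $2\delta/t + 3\kappa\eta \leq \varepsilon$.
\end{proof}

We now patch these systems. A unital subfactor of $N$ is called {\em dyadic} if it is isomorphic to some $\Mat_{2^s}$.

\begin{lem}\label{patching}
Under the assumptions of Lemma \ref{local}, let $B \subset N$ be a dyadic subfactor, $\psi \in \cD$ and $\varepsilon > 0$. Then $\|\psi|_{\widetilde B^c}\| \leq 2\varepsilon$ for some dyadic subfactor $\widetilde B \subset N$ containing $B$.
\end{lem}

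\begin{proof}
Let $(f_{ij})$ be matrix units for $B$. Put $f = f_{11}$ and $\psi' = \sum_i f_{1i} \psi f_{i1} \in \cD$, and let $\psi'$ be $\kappa$-bounded. We have $\psi(x) = \psi'(xf)$ for all $x \in B^c$.

By Zorn's lemma, take a maximal family of systems of matrix units in $fNf$ that satisfy the conclusion of Lemma \ref{local} for $\psi'$ and $\varepsilon$, and whose units $e^\alpha$ are pairwise orthogonal. Lemma \ref{local} and maximality give $\sum_\alpha e^\alpha = f$. Choose a finite set $J$ of indices such that $g = f - \sum_{\alpha \in J} e^\alpha$ satisfies $\kappa \tau(g) \leq \varepsilon$.

The traces of $f$ and of the projections $e^\alpha_{11}$ are powers of $1/2$. So for $s$ large, we can split $g$ and each $e^\alpha_{11}$, $\alpha \in J$, into projections of trace $2^{-s}$. Transport these decompositions by the matrix units, and connect the resulting blocks by partial isometries. We obtain a matrix subfactor of $fNf$, with unit $f$ and minimal projections of trace $2^{-s}$, that contains all the systems indexed by $J$. Together with $B$, it generates a dyadic subfactor $\widetilde B$. For every contraction $x \in \widetilde B^c$, we have
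$$|\psi(x)| \leq \sum_{\alpha \in J} |\psi'(x e^\alpha)| + |(g \psi' g)(x)| \leq \varepsilon \tau(f) + \kappa \tau(g) \leq 2 \varepsilon. \qedhere$$
\end{proof}

We turn to infinite factors. Call a row $v$ a {\em Cuntz row} if $v_k^* v_l = \delta_{kl} 1$. In that case, $\Psi_v$ is an isomorphism of $\Mat_n$ onto a subfactor $B \subset N$, and $\Phi_v$ is an isomorphism of $M$ onto $B^c$.

\begin{lem}\label{infinite}
Assume that $N$ is an infinite factor with an averaging sequence of rows. Then there is an AFD subfactor $Q \subset N$ with $Q^c = \C 1$. If the sequence is also balanced, we can choose $Q \cong R$.
\end{lem}

\begin{proof}
We first show that the rows can be taken to be Cuntz rows. Let $a$ be a row of length $n$, and fix a Cuntz row $s$ of the same length. Then $y = \sum_k s_k a_k^*$ is an isometry. Choose projections $p_i \in N$ increasing to $1$ with $1 - p_i$ infinite. The projection $1 - y p_i y^*$ is also infinite, so $y p_i$ extends to a unitary $y_i \in N$, and $y_i \to y$ strongly. The Cuntz rows $v^i = (y_i^* s_k)_k$ satisfy $(v^i_k)^* \to a_k^*$ strongly. Writing normal functionals as vector functionals, we get $\psi \circ \Phi_{v^i} \to \psi \circ \Phi_a$ and $\psi \circ \Psi_{v^i} \to \psi \circ \Psi_a$ in norm for every $\psi \in M_\ast$.

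Fix a dense sequence $(\psi_j)_j$ in $M_\ast^0$ and a faithful normal state $\phi$ on $N$. We construct increasing matrix subfactors $B_j \subset N$ given by Cuntz rows, starting from $B_0 = \C 1$. Suppose that $B_j$ is given by $v$. Choose a Cuntz row $w$ with
$$\|\psi_j \circ \Phi_v \circ \Phi_w\| \leq 2^{-j}.$$
In the balanced case, put $\phi_{kl} = \phi(v_k \cdot v_l^*)$ and require also that
\begin{equation}\label{tracial}
\sum_{k,l} \|\phi_{kl} \circ \Psi_w - \phi_{kl}(1) \tr\| \leq 2^{-j}.
\end{equation}
Let $B_{j+1} \supset B_j$ be given by the Cuntz row $(v_k w_i)_{k,i}$. Then $B_{j+1}^c = \Phi_v(\Phi_w(M))$, so $\|\psi_j|_{B_{j+1}^c}\| \leq 2^{-j}$. Hence $Q = \bigvee_j B_j$ satisfies $Q^c = \C 1$. It is an AFD factor. It is infinite dimensional, since otherwise $M \cong Q \otimes Q^c$ would be finite dimensional.

In the balanced case, let $Q_0 \cong R$ be the tracial completion of $\bigcup_j B_j$, and let $h_j \in B_j$ be the density of $\phi|_{B_j}$ with respect to the normalized trace. By \eqref{tracial}, we have $\|h_{j+1} - h_j\|_1 \leq 2^{-j}$. So the restriction of $\phi$ to $\bigcup_j B_j$ extends to a normal state on $Q_0$. Its GNS representation generates a copy of $Q_0$, since $Q_0$ is a factor. It also generates a copy of $Q$, since $\phi$ is faithful and normal on $Q$. Thus $Q \cong R$.
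\end{proof}

\section{Hyperfinite subfactors and boundary actions}\label{boundaries}

\subsection*{An obstruction coming from shadows}

Let $\Gamma \curvearrowright (X, \nu)$ be a nonsingular action and put $M = \rL^\infty(X) \rtimes \Gamma$.

\begin{df}\label{def-shadows}
The action {\em has shadows} if there are a function $\ell : \Gamma \to \R$, measurable sets $X_g \subset X$ for $g \in \Gamma$, and constants $c, C > 0$ such that
\begin{itemize}
\item[(S1)] $g\nu(X_g) \geq c$ for all $g \in \Gamma$;
\item[(S2)] $\sum_{g : \, \ell(g) \leq \ell(h)} g\nu(X_g \cap X_h) \leq C$ for all $h \in \Gamma$.
\end{itemize}
\end{df}

The following lemma is essentially Sullivan's shadow lemma \cite{Su79}. It applies to rank one lattices by (F5). It also applies to a finitely generated nonabelian free group acting on the boundary of its Cayley tree with the uniform measure.

\begin{lem}\label{shadows}
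Let $\Gamma$ act properly by isometries on a proper ${\rm CAT}(-1)$ space with base point $o$ and boundary $X$. Let $\nu$ be a nonatomic probability measure on $X$ that satisfies \eqref{conformal} for some $D > 0$ and all $g \in \Gamma$. Then $\Gamma \curvearrowright (X, \nu)$ has shadows.
\end{lem}

\begin{proof}
Put $\ell(g) = d(o, go)$. For $r > 0$, let $X_g$ be the set of $x \in X$ such that the ray from $o$ to $x$ meets the closed ball $B(go, r)$.

We claim that (S1) holds for some $r$. Let $O_r(y)$ be the set of $x \in X$ such that the ray from $y$ to $x$ meets $B(o, r)$, so that $g\nu(X_g) = \nu(O_r(g^{-1}o))$. If the claim fails, there are points $y_j$ and radii $r_j \to \infty$ with $\nu(O_{r_j}(y_j)) \to 0$. We may assume that $y_j$ converges to a point $y$ of the visual compactification. For $x \neq y$, the distance from $o$ to the ray $[y_j, x)$ stays bounded, so $x \in O_{r_j}(y_j)$ for large $j$. Since $\nu$ is nonatomic, this contradicts Fatou's lemma.

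Fix such an $r$. By \eqref{conformal}, we have ${\rm d}g\nu/{\rm d}\nu \leq e^{D\ell(g)}$ everywhere and ${\rm d}h\nu/{\rm d}\nu \geq e^{D(\ell(h) - 2r)}$ on $X_h$. Therefore
$$g\nu(X_h) \leq e^{2Dr} e^{-D(\ell(h) - \ell(g))}.$$
Suppose that $\ell(g) \leq \ell(h)$ and $x \in X_g \cap X_h$. Then $d(go, x_{\ell(g)}) \leq 2r$ and $d(ho, x_{\ell(h)}) \leq 2r$. By convexity of the metric, $go$ lies within $4r$ of the point of $[o, ho]$ at distance $\ell(g)$ from $o$. Hence, for fixed $h$ and $k \geq 0$, the number of such $g$ with $k \leq \ell(h) - \ell(g) < k + 1$ is at most $n_0 = |\{\gamma \in \Gamma : \ell(\gamma) \leq 8r + 1\}|$. So (S2) holds with $C = n_0 e^{2Dr} \sum_{k \geq 0} e^{-Dk}$.
\end{proof}

Assume from now on that the action has shadows, and let $\cK$ be a separable Hilbert space. Put $s_g = 1_{X_g} u_g$ and $\cH = \cK \otimes \rL^2(M, \varphi)$. Define $\iota, \sigma : \cK \otimes \ell^2(\Gamma) \to \cH$ by
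$$\iota(\zeta \otimes \delta_g) = \zeta \otimes u_g \Omega \quad \text{and} \quad \sigma(\zeta \otimes \delta_g) = \zeta \otimes s_g \Omega.$$
The map $\iota$ is an isometry that intertwines the two representations of $\B(\cK) \ovt \rL(\Gamma)$. We have $\varphi(s_h^* s_g) = \varphi(u_h^* s_g) = \delta_{g,h} \, g\nu(X_g)$. So $\sigma$ is a contraction, and (S1) gives
\begin{equation}\label{overlap}
\iota^* \sigma \geq c 1.
\end{equation}
Condition (S2) enters through the following estimate, in which $M'$ is the commutant of $M$ on $\rL^2(M, \varphi)$.

\begin{lem}\label{bessel}
Let $(\xi_\alpha)_{\alpha \in I}$ be a finite orthonormal family in $\cK \otimes \ell^2(\Gamma)$ and let $z_{\alpha\beta} \in M'$ for $\alpha, \beta \in I$. Then
$$\Big|\sum_{\alpha, \beta} \langle (1 \otimes z_{\alpha\beta}) \sigma \xi_\beta, \sigma \xi_\alpha\rangle\Big| \leq (C|I|)^{1/2} \bigg( \Big(\sum_{\alpha, \beta} \|z_{\alpha\beta} \Omega\|^2\Big)^{1/2} + \Big(\sum_{\alpha, \beta} \|z_{\alpha\beta}^* \Omega\|^2\Big)^{1/2} \bigg).$$
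\end{lem}

\begin{proof}
By approximation, we may assume that each $\xi_\alpha = \sum_g \xi_\alpha(g) \otimes \delta_g$ has finite support in $\Gamma$. Put
$$Y_{\alpha\beta} = \sum_{g, h : \, \ell(g) \leq \ell(h)} \langle \xi_\beta(h), \xi_\alpha(g)\rangle \, s_g^* s_h \in M,$$
and define $Z_{\alpha\beta}$ by the same formula with the strict inequality $\ell(g) < \ell(h)$. The sum over all pairs $(g, h)$ equals $Y_{\alpha\beta} + Z_{\beta\alpha}^*$. Since $z_{\alpha\beta}$ commutes with $M$, we get
$$\langle (1 \otimes z_{\alpha\beta}) \sigma \xi_\beta, \sigma \xi_\alpha\rangle = \langle z_{\alpha\beta} \Omega, Y_{\alpha\beta}^* \Omega\rangle + \langle Z_{\beta\alpha}^* \Omega, z_{\alpha\beta}^* \Omega\rangle.$$
By the Cauchy--Schwarz inequality, it suffices to show that $\sum_\alpha \|Y_{\alpha\beta}^* \Omega\|^2 \leq C$ for each $\beta$, and likewise for $Z$.

We have $s_g^* s_h = 1_{g^{-1}(X_g \cap X_h)} u_{g^{-1}h}$. For $w \in \Gamma$ and $x \in X$, put
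$$\Lambda(w, x) = \{g \in \Gamma : \ell(g) \leq \ell(gw) \text{ and } gx \in X_g \cap X_{gw}\}.$$
The coefficient of $u_w$ in $Y_{\alpha\beta}$ is the function
$$x \mapsto \Big\langle \sum_{g \in \Lambda(w, x)} \xi_\beta(gw) \otimes \delta_g, \ \xi_\alpha \Big\rangle.$$
Using \eqref{parseval}, Bessel's inequality in $\alpha$ and then (S2), we obtain
\begin{align*}
\sum_\alpha \|Y_{\alpha\beta}^* \Omega\|^2 &\leq \sum_{w} \int_X \sum_{g \in \Lambda(w, x)} \|\xi_\beta(gw)\|^2 \rd\nu(x) \\
&= \sum_h \|\xi_\beta(h)\|^2 \sum_{g : \, \ell(g) \leq \ell(h)} g\nu(X_g \cap X_h) \leq C.
\end{align*}
The same computation applies to $Z$, with smaller sets $\Lambda(w, x)$.
\end{proof}

\begin{thm}\label{obstruction}
Assume that $\Gamma$ is icc and nonamenable and that $\Gamma \curvearrowright (X, \nu)$ has shadows. Put $\cN = \B(\cK) \ovt \rL(\Gamma)$ and $\cM = \B(\cK) \ovt M$. Let $p \in \cN$ be a nonzero projection and $Q \subset p \cN p$ a hyperfinite ${\rm II_1}$ subfactor with unit $p$. Then $Q' \cap p \cM p \neq \C p$.
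\end{thm}

\begin{proof}
The $Q$-module $p(\cK \otimes \ell^2(\Gamma))$ has infinite dimension. Otherwise its commutant would be an injective ${\rm II_1}$ factor. This commutant contains a copy of the factor generated by the right regular representation of $\Gamma$, which is not injective. So for any $m \geq 1$, there are vectors $\xi_1, \dots, \xi_m \in p(\cK \otimes \ell^2(\Gamma))$ with
$$\langle a \xi_i, \xi_j\rangle = \delta_{ij} \tau_Q(a), \quad \forall a \in Q.$$

Suppose that $Q' \cap p \cM p = \C p$. Then $Q$ and $(1 \otimes M')p$ generate $\B(p\cH)$. By hyperfiniteness and Kaplansky's density theorem, there are a matrix subfactor of $Q$, with matrix units $(e_{kl})_{1 \leq k, l \leq n}$, and contractions $[y_{j,kl}]_{k,l} \in \Mat_n(M')$ such that the operators $y_j = \sum_{k,l} e_{kl} (1 \otimes y_{j,kl})$ satisfy
\begin{equation}\label{transport}
\|y_j \iota \xi_1 - \iota \xi_j\| \leq c/2, \quad 1 \leq j \leq m.
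\end{equation}
Define an isometry $V : p\cH \to \cH \otimes \C^n \otimes \C^n$ and contractions $\widetilde y_j$ by
$$V \zeta = n^{-1/2} \sum_{l,k} e_{lk} \zeta \otimes \delta_l \otimes \delta_k \quad \text{and} \quad \widetilde y_j = \sum_{k,l} (1 \otimes y_{j,kl}) \otimes 1 \otimes E_{kl}.$$
We have $V y_j = \widetilde y_j V$. Put $d = n^2$. For $\alpha = (l, k)$, put $\delta_\alpha = \delta_l \otimes \delta_k$ and $\xi_{j,\alpha} = n^{1/2} e_{lk} \xi_j$. The $md$ vectors $\xi_{j,\alpha}$ are orthonormal, and
$$V \iota \xi_j = d^{-1/2} \sum_\alpha \iota \xi_{j,\alpha} \otimes \delta_\alpha.$$

Now put $\zeta_j = d^{-1/2} \sum_\alpha \sigma \xi_{j,\alpha} \otimes \delta_\alpha$. Then $\|\zeta_j\| \leq 1$, and $\langle \zeta_j, V \iota \xi_j\rangle \geq c$ by \eqref{overlap}. Using \eqref{transport}, we get
$$\operatorname{Re} \langle \widetilde y_j^{\,*} \zeta_j, V \iota \xi_1\rangle = \operatorname{Re} \langle \zeta_j, V y_j \iota \xi_1\rangle \geq c/2.$$
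Therefore $\|\sum_j \widetilde y_j^{\,*} \zeta_j\| \geq cm/2$.

On the other hand, each $\widetilde y_i \widetilde y_j^{\,*}$ is given by a contraction $[z_{(i,\alpha),(j,\beta)}]_{\alpha,\beta} \in \Mat_d(M')$. For fixed $i$ and $j$, the sums over $\alpha, \beta$ of $\|z_{(i,\alpha),(j,\beta)} \Omega\|^2$ and of $\|z_{(i,\alpha),(j,\beta)}^* \Omega\|^2$ are thus at most $d$. Lemma \ref{bessel} gives
\begin{align*}
\Big\|\sum_j \widetilde y_j^{\,*} \zeta_j\Big\|^2 &= \frac1d \sum_{i, j, \alpha, \beta} \langle (1 \otimes z_{(i,\alpha),(j,\beta)}) \sigma \xi_{j,\beta}, \sigma \xi_{i,\alpha}\rangle \\
&\leq \frac1d (Cmd)^{1/2} \cdot 2 (m^2 d)^{1/2} = 2 C^{1/2} m^{3/2}.
\end{align*}
Comparing the two bounds, we find $m \leq 64 C / c^4$. Since $m$ was arbitrary, this is a contradiction.
\end{proof}

\subsection*{Averaging sets in higher rank}

In higher rank, we obtain balanced rows from the measure preserving action of $\Gamma$ on $G/H$.

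\begin{prop}\label{higher-rank}
Let $G$, $\Gamma$, $M$ be as in Theorem \ref{thmB}, with $G$ of real rank at least two. Let $\mathcal F \subset M_\ast^0$ and $S \subset \Gamma \setminus \{e\}$ be finite sets and let $\varepsilon > 0$. Then there is a nonempty finite set $F \subset \Gamma$ such that $F^{-1}F \cap S = \emptyset$ and
$$\Big\|\frac{1}{|F|} \sum_{g \in F} u_g \psi u_g^*\Big\| \leq \varepsilon, \quad \forall \psi \in \mathcal F.$$
\end{prop}

\begin{proof}
Put $X = G/P$ and $Z = G/H$, and let $\lambda$ be the invariant measure on $Z$.

\begin{claim}
Let $y \in \rL^\infty(Z) \ovt M$ satisfy $y(gz) = u_g y(z) u_g^*$ for all $g \in \Gamma$ and almost every $z$. Then $y \in \C 1$.
\end{claim}

\begin{proof}[Proof of the Claim]
The Fourier coefficients $y_s \in \rL^\infty(Z \times X)$ of $y$ satisfy $y_{gsg^{-1}}(gz, gx) = y_s(z, x)$. They define a bounded measurable map $Z \times X \to \ell^2(\Gamma)$ that is equivariant for the conjugation representation $\pi$ of $\Gamma$.

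Let $w_0$ represent the longest element of the Weyl group. The orbit of $w_0 P$ under $U < H$ is open and conull in $X$. So the $G$-orbit of $(H, w_0P)$ is open and conull in $Z \times X$. Its stabilizer $L$ contains $H \cap A$, and is therefore noncompact by the assumption on the rank. Our map lifts to a bounded $\Gamma$-equivariant map $G \to \ell^2(\Gamma)$ that is right $L$-invariant. This is an $L$-fixed vector of the induced representation $\operatorname{Ind}_\Gamma^G \pi$. By (F2), it is constant. Its value is $\pi$-invariant, hence a multiple of $\delta_e$ by (F1).
\end{proof}

Take a point of $Z$ fixed by no element of $S$. A small neighborhood $W$ of this point satisfies $0 < \lambda(W) < \infty$ and $sW \cap W = \emptyset$ for all $s \in S$. By (F3), the orbit equivalence relation of $\Gamma$ restricted to $W$ is amenable. By \cite{CFW81}, it is almost everywhere the increasing union of measurable equivalence relations with finite classes $[z]_j$. Discarding a null set, we may assume that the action is free. For $z \in W$, put
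$$F_j(z) = \{g \in \Gamma : g^{-1}z \in [z]_j\} \quad \text{and} \quad \psi_j(z) = \frac{1}{|F_j(z)|} \sum_{g \in F_j(z)} u_g \psi u_g^*.$$
If $g, h \in F_j(z)$, then $g^{-1}h$ maps $h^{-1}z \in W$ to $g^{-1}z \in W$, so $g^{-1}h \notin S$. It therefore suffices to prove that
\begin{equation}\label{mean}
\lim_j \int_W \|\psi_j(z)\| \rd\lambda(z) = 0, \quad \forall \psi \in M_\ast^0.
\end{equation}
Indeed, after summing over $\psi \in \mathcal F$, we can then take $F = F_j(z)$ for suitable $j$ and $z$.

The dual of $\rL^1(W; M_\ast)$ is $\rL^\infty(W) \ovt M$. Choose contractions $x_j$ in this algebra with $\int_W \psi_j(z)(x_j(z)) \rd\lambda = \int_W \|\psi_j(z)\| \rd\lambda$, and put
$$y^j(z) = \frac{1}{|F_j(z)|} \sum_{g \in F_j(z)} u_g x_j(g^{-1}z) u_g^*.$$
We have $g \in F_j(z)$ if and only if $g^{-1} \in F_j(g^{-1}z)$, and in that case $F_j(z) = g F_j(g^{-1}z)$. Since $\lambda$ is invariant, changing the variable $z$ to $g^{-1}z$ in the term indexed by $g$ gives
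$$\int_W \psi(y^j(z)) \rd\lambda(z) = \int_W \psi_j(z)(x_j(z)) \rd\lambda(z) = \int_W \|\psi_j(z)\| \rd\lambda(z).$$
Moreover, $y^j(z) = u_g y^j(g^{-1}z) u_g^*$ whenever $g \in F_j(z)$. So any $\sigma$-weak cluster point $y$ of $(y^j)_j$ satisfies this identity for all $g \in \Gamma$ and almost every $z \in W \cap gW$. It extends equivariantly to $\Gamma W$, and then by zero to $Z$. By the Claim, $y$ is scalar, so $\int_W \psi(y(z)) \rd\lambda(z) = 0$. This proves \eqref{mean}.
\end{proof}

\section{Proofs of the main results}\label{proofs}

\subsection*{Proof of Theorem \ref{thmA}}

We saw in Section \ref{preliminaries} that AFD-ergodicity implies MV-ergodicity, which in turn yields an averaging sequence of rows. So Lemma \ref{infinite} proves item (2). It also proves that the condition in item (1) is sufficient when $N$ is infinite.

Assume that $N$ is of type ${\rm II_1}$ and has an averaging and balanced sequence of rows. Let $B \subset N$ be a dyadic subfactor. By \cite{Po81}, the ${\rm II_1}$ factor $B' \cap N$ contains an irreducible hyperfinite subfactor. Together with $B$, it generates an irreducible subfactor of $N$, which is the closure of an increasing union of dyadic subfactors containing $B$. By Lemma \ref{martingale}, for every $\chi \in N_\ast^0$ we can therefore enlarge $B$ to a dyadic subfactor $\widetilde B$ with $\|\chi|_{\widetilde B' \cap N}\|$ as small as we wish.

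Take a sequence $(\psi_j)_j$ in $\cD$ that is dense in $N^\perp$ (Lemma \ref{dense}) and a dense sequence $(\chi_j)_j$ in $N_\ast^0$. Alternating the previous observation with Lemma \ref{patching}, we obtain increasing dyadic subfactors $B_j \subset N$ with
$$\|\psi_j|_{B_j^c}\| \leq 2^{-j} \quad \text{and} \quad \|\chi_j|_{B_j' \cap N}\| \leq 2^{-j}.$$
Put $Q = \bigvee_j B_j$. Every element of $Q^c$ is annihilated by $N^\perp$, and so lies in $N$. It is then annihilated by $N_\ast^0$, and so is scalar. As $M$ is infinite dimensional, so is $Q$. Hence $Q \cong R$.

Conversely, let $N$ be of any type and assume that $R \subset N$ satisfies $R^c = \C 1$. Fix a finite set $\mathcal F \subset M_\ast$ and $\varepsilon > 0$. For $\psi \in \mathcal F$, write $\psi|_R = \tau(h_\psi \, \cdot)$ with $h_\psi \in \rL^1(R)$. Write $R = \bigotimes_{i \geq 1} \Mat_2$, let $R_m$ be the product of the first $m$ legs, and let $x_i, z_i$ be two anticommuting Pauli matrices in the $i$th leg. Choose $m$ with $\|h_\psi - \rE_{R_m}(h_\psi)\|_1 \leq \varepsilon$ for all $\psi \in \mathcal F$.

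For $r \geq m$, the symmetries $x_i x_{r+i}$ and $z_i x_{r+m+i}$, $1 \leq i \leq m$, satisfy the same relations as the $x_i, z_i$. So they generate a subfactor $D \cong \Mat_{2^m}$, which is spanned by $4^m$ monomials. Averaging over these monomials shows that $\rE_{D' \cap R}(b) = \tau(b)1$ for all $b \in R_m$. Each monomial other than $1$ tends to $0$ $\sigma$-weakly as $r \to \infty$. We fix $r$ so large that $\|\psi|_D\| < \varepsilon$ for all $\psi \in \mathcal F \cap M_\ast^0$.

Since $M = D \otimes D^c$ and $R^c = \C 1$, we have $(D' \cap R)^c = D$. By Lemma \ref{martingale}, for $s$ large, the matrix algebra $B = D' \cap R_s$ satisfies $\|\psi|_{B^c}\| < \varepsilon$ for all $\psi \in \mathcal F \cap M_\ast^0$. Let $w_1, \dots, w_n$ be an orthonormal basis of $B$ consisting of unitaries, and put $a = (n^{-1/2} w_k)_k$. Then $\Phi_a$ is a conditional expectation onto $B^c$, so $\|\psi \circ \Phi_a\| < \varepsilon$ for these $\psi$. For every $\psi \in \mathcal F$, we have
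$$\psi(a_k a_l^*) = \frac1n \langle \rE_B(h_\psi) w_k, w_l\rangle.$$
Since $\rE_B(\rE_{R_m}(h_\psi)) = \psi(1)1$, it follows that
$$\|\psi \circ \Psi_a - \psi(1)\tr\| = \|\rE_B(h_\psi) - \psi(1)1\|_1 \leq \varepsilon.$$
Every normal functional on $N$ extends to one on $M$, so we obtain an averaging and balanced sequence of rows. This completes the proof of Theorem \ref{thmA}.

\subsection*{Proof of Theorem \ref{thmB}}

Assume that $G$ has real rank at least two. The functionals $\chi \in N_\ast$ for which $s \mapsto \chi(u_s)$ has finite support are dense in $N_\ast$. Given finitely many of them, choose a finite set $S \subset \Gamma \setminus \{e\}$ such that $S \cup \{e\}$ contains their supports. Given also a finite set $\mathcal F \subset M_\ast^0$ and $\varepsilon > 0$, take $F$ as in Proposition \ref{higher-rank}, and put $a = (|F|^{-1/2} u_g^*)_{g \in F}$. Then $\|\psi \circ \Phi_a\| \leq \varepsilon$ for all $\psi \in \mathcal F$. For each of the given $\chi$, we have
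$$\chi(a_g a_h^*) = |F|^{-1} \chi(u_{g^{-1}h}) = |F|^{-1} \delta_{g,h} \, \chi(1),$$
that is, $\chi \circ \Psi_a = \chi(1) \tr$. By Theorem \ref{thmA}, the inclusion $N \subset M$ is $R$-ergodic.

Assume that $G$ has real rank one. By (F5) and Lemma \ref{shadows}, the action $\Gamma \curvearrowright (G/P, \nu)$ has shadows. By (F1), Theorem \ref{obstruction} applies with $p = 1$ and with $\cK = \C$ or $\cK = \ell^2$. This completes the proof of Theorem \ref{thmB}.

\subsection*{Proof of Corollary \ref{corC}}

Let $\Gamma < G$ be a lattice with $G$ of real rank one, for instance ${\rm PSL}_2(\mathbf Z) < {\rm PSL}_2(\R)$. Put $\cN = \B(\ell^2) \ovt N$ and $\cM = \B(\ell^2) \ovt M$. By (F3), $\cM$ is an AFD factor of type ${\rm III_1}$. By (F1), (F2), (F4) and Lemma \ref{stationary}, the inclusion $N \subset M$ is MV-ergodic. Since $\B(\ell^2)$ is AFD, any element of $\cM$ can be averaged into $1 \otimes M$ by unitaries of $\B(\ell^2) \otimes 1$. So $\cN \subset \cM$ is MV-ergodic.

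By Theorem \ref{thmA}(2), there is an AFD subfactor $Q \subset \cN$ with $Q' \cap \cM = \C 1$. By Theorem \ref{thmB}(2), no hyperfinite ${\rm II_1}$ subfactor of $Q$ is ergodic in $\cM$. It remains to check that $Q$ is of type ${\rm III}$. If $Q$ were of type ${\rm I}$, then $\cM \cong Q \ovt (Q' \cap \cM)$ would be of type ${\rm I}$. If $Q$ were of type ${\rm II}$, take a nonzero finite projection $p \in Q$. Then $pQp \cong R$ by \cite{Co76}, and $(pQp)' \cap p \cM p = \C p$, contradicting Theorem \ref{obstruction}. This completes the proof of Corollary \ref{corC}.

\begin{rem}\label{conflict}
Theorem A(1) of \cite{Ma26} states that an ergodic inclusion whose subfactor is AFD is MASA-ergodic. By \cite[Theorem 1.2]{Po21}, the inclusion of Corollary \ref{corC} would then be $R$-ergodic.

In the version of \cite{Ma26} that we consulted, the proof starts from Lemma 1.1. It asserts that for any finite dimensional subalgebra $B \subset M$ and any $\psi \in M_\ast$, there is an abelian subalgebra $A \subset B$ with
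$$\|\psi|_{A^c}\| - \|\psi|_{B^c}\| \leq \tfrac12 \big(\|\psi\| - \|\psi|_{B^c}\|\big).$$
Take $M = \Mat_2 \otimes \Mat_2$ and $B = \Mat_2 \otimes 1$. Let $\psi$ be the vector state of $2^{-1/2}(\delta_1 \otimes \delta_1 + \delta_2 \otimes \delta_2)$ minus the normalized trace. Then $\psi|_{B^c} = 0$ and $\|\psi\| = 3/2$. But $\|\psi|_{A^c}\| = 1$ for every maximal abelian $A \subset B$, and the norm can only be larger for smaller $A$. So the asserted inequality fails. Its proof uses the identity $\|\psi\| = \|\psi - \psi \circ \rE\| + \|\psi \circ \rE\|$ for a conditional expectation $\rE$, which does not hold in general.

Corollary \ref{corC} does not conflict with the statements of \cite{Ma26, Zh26} on inclusions with expectation. Indeed, a normal conditional expectation from $\cM$ onto $Q$ would restrict to one from the semifinite factor $\cN$ onto the type ${\rm III}$ factor $Q$, and there is no such map.
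\end{rem}

\begin{thebibliography}{CFW81}

\bibitem[Co76]{Co76} A. Connes, {\it Classification of injective factors.} Ann. of Math. {\bf 104} (1976), 73--115.

\bibitem[CFW81]{CFW81} A. Connes, J. Feldman, B. Weiss, {\it An amenable equivalence relation is generated by a single transformation.} Ergodic Theory Dynam. Systems {\bf 1} (1981), 431--450.

\bibitem[DP22]{DP22} S. Das, J. Peterson, {\it Poisson boundaries of ${\rm II_1}$ factors.} Compos. Math. {\bf 158} (2022), 1746--1776.

\bibitem[Fu67]{Fu67} H. Furstenberg, {\it Poisson boundaries and envelopes of discrete groups.} Bull. Amer. Math. Soc. {\bf 73} (1967), 350--356.

\bibitem[GP98]{GP98} L. Ge, S. Popa, {\it On some decomposition properties for factors of type ${\rm II_1}$.} Duke Math. J. {\bf 94} (1998), 79--101.

\bibitem[HM79]{HM79} R. Howe, C. Moore, {\it Asymptotic properties of unitary representations.} J. Funct. Anal. {\bf 32} (1979), 72--96.

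\bibitem[Ma19]{Ma19} A. Marrakchi, {\it On the weak relative Dixmier property.} arXiv:1907.00615.

\bibitem[Ma26]{Ma26} A. Marrakchi, {\it Kadison's problem and ergodicity of the bicentralizer flow.} arXiv:2606.23636.

\bibitem[Po81]{Po81} S. Popa, {\it On a problem of R.V. Kadison on maximal abelian $\ast$-subalgebras in factors.} Invent. Math. {\bf 65} (1981), 269--281.

\bibitem[Po95]{Po95} S. Popa, {\it Free-independent sequences in type ${\rm II_1}$ factors and related von Neumann algebras.} Ast\'erisque {\bf 232} (1995), 187--202.

\bibitem[Po21]{Po21} S. Popa, {\it On ergodic embeddings of factors.} Comm. Math. Phys. {\bf 384} (2021), 971--996.

\bibitem[Su79]{Su79} D. Sullivan, {\it The density at infinity of a discrete group of hyperbolic motions.} Publ. Math. Inst. Hautes \'Etudes Sci. {\bf 50} (1979), 171--202.

\bibitem[Zh26]{Zh26} S. Zhou, {\it A Poisson boundary solution to Connes' bicentralizer conjecture and Kadison's problem on MASA.} arXiv:2611.24787.

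\bibitem[Zi84]{Zi84} R. J. Zimmer, {\it Ergodic theory and semisimple groups.} Monographs in Mathematics {\bf 81}, Birkh\"auser, 1984.

\end{thebibliography}

\end{document}
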